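\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crs}{\mathbf{Crs}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{H_{\mathrm{sing}}}
\newcommand{\act}[2]{{}^{#1}#2}
\DeclareMathOperator{\ner}{Ner}
\DeclareMathOperator{\ev}{ev}

\title{A Direct Comparison of the Cotriple and Singular\\
Cohomologies of a Crossed Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bullejos, Faro and
Garc\'{\i}a-Mu\~noz that the cotriple cohomology of a crossed complex of rank
$n$ maps naturally, with a shift of $n$ in degree, to the singular cohomology
of its classifying space. The map is given by one formula on cochains, valid in
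all ranks and degrees. We check on this formula that the algebraic Postnikov
invariants go to the classical ones.
\end{abstract}

\section{Introduction}

Each fibration in the Postnikov tower
$$
\cdots\longrightarrow X_{n+1}\longrightarrow X_n\longrightarrow\cdots
\longrightarrow X_1\longrightarrow X_0
$$
of a space $X$ is classified by an element of $H^{n+2}(X_n,\pi_{n+1}X)$. When
$X$ is the classifying space of a crossed complex, the tower comes from a tower
of crossed complexes, and one expects these elements to have an algebraic
origin too. Bullejos, Faro and Garc\'{\i}a-Mu\~noz \cite{BFG} found it in the
second cohomology of a cotriple $\G_n$ on the category of crossed complexes of
rank $n$. Their main theorem connects algebra and topology by a natural map
\begin{equation}\label{themap}
H^m_{\G_n}(C,\widetilde A_n)\longrightarrow \Hs^{n+m}(C,A),
\qquad n\geq1,\quad m\geq0,
\end{equation}
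for any crossed complex $C$ of rank $n$ and any module $A$ over its fundamental
groupoid.

Their proof goes through a chain of adjunctions between categories of
simplicial crossed complexes, starting with the Dwyer--Kan loop groupoid. The
cases $n=1$, $n=2$ and $n\geq3$ are constructed separately. In each of them one
has to follow Eilenberg--Mac Lane objects and homotopies through the
adjunction, and at the end one needs a freeness property of the composite left
adjoint. We know of no other proof of the general statement.

Our aim is to obtain \eqref{themap} without these constructions. A simplex in
the nerve of a crossed complex is freely determined by its faces through the
first vertex. Lifting those faces gives a natural way to lift simplices along
the counit $\G_nC\to C$, and so an operator $h$ on cochains. If $\delta$ is the
simplicial coboundary and $\ev$ is evaluation on the top cell of an
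$n$-simplex, the required map is
$$
\theta^m=\pm\,h(\delta h)^m\ev .
$$
That this is a cochain map is a computation of a few lines, the same for all
$n$, which uses no homotopy theory.

Both ingredients have antecedents. Iterating a natural section of the counit is
the method of acyclic models in the form given by Barr and Beck \cite{BB}, who
treated groups, that is, the case $n=1$ with one object. The description of
simplices by their faces through a vertex reflects the construction of a
simplex as a cone in Brown and Sivera \cite{BS}, and is close to Ashley's
non-abelian Dold--Kan theorem \cite{As}; we prove it, but do not claim it as
new. Our contribution is to see that it makes the Barr--Beck method work for
every $\G_n$. For crossed modules of groups, Paoli \cite{Pa} relates the
cohomology of the classifying space to that of a different cotriple, which
resolves the base group as well.

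The paper is arranged as follows. Section \ref{nerves} fixes the notation and
describes the simplices of the nerve. Section \ref{comparison} constructs
$\theta$ and completes the proof of the main theorem. Section \ref{postnikov}
shows that $\theta$ does the job for which \eqref{themap} was introduced. In
\cite{BFG} the topological invariant is taken to be the image of the algebraic
one; here we prove that the image under $\theta$ is the Postnikov invariant of
obstruction theory. We do not compare our formula with the iterated adjunctions
of \cite{BFG}. Instead, an appendix shows that up to homotopy $\theta$ is the
only natural cochain map extending evaluation. From \cite{BFG} we take only
definitions. In particular the classification of 2-extensions given there is
neither used nor reproved.

\section{Crossed complexes and their nerves}\label{nerves}

A \emph{crossed complex} $C$ consists of a groupoid $C_1$ with set of objects
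$C_0$, functors $C_k$ $(k\geq2)$ from $C_1$ to groups, abelian for $k\geq3$,
and equivariant homomorphisms
$$
\cdots\xrightarrow{\partial}C_3(x)\xrightarrow{\partial}C_2(x)
\xrightarrow{\partial}C_1(x,x)\qquad(x\in C_0)
$$
with $\partial\partial$ trivial. Here $C_1$ acts on its vertex groups by
conjugation, and actions are written $\act{g}{c}$. For $a\in C_2(x)$, the arrow
$\partial a$ must act trivially on $C_k(x)$ for $k\geq3$, and on $C_2(x)$ by
the Peiffer identity $\act{\partial a}{b}=aba^{-1}$. Thus $\ker\partial$ is
central in $C_2(x)$. We use additive notation in abelian groups when
convenient. The \emph{base point} of an element of $C_k(x)$ is $x$, and that of
an arrow is its target.

The fundamental groupoid of $C$ is $\pi_1C=C_1/\partial C_2$, and for $k\geq2$
the homology of $C$ at $C_k$ is a $\pi_1C$-module $\pi_kC$. We say that $C$ has
\emph{rank $n$} if $C_k$ is trivial for $k>n$. Such complexes form a category
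$\crs_n$.

The \emph{nerve} of $C$ has as $q$-simplices the morphisms to $C$ from the
fundamental crossed complex of the standard $q$-simplex \cite{BH}. Explicitly,
an element $x\in\ner_qC$ is a family of \emph{entries} $x_I$, indexed by the
non-empty subsets $I\subseteq\{0,\dots,q\}$. These are objects $x_i$, arrows
$x_{ij}:x_j\to x_i$ for $i<j$, and elements $x_I\in C_{|I|-1}(x_{\min I})$ for
$|I|\geq3$. They satisfy the homotopy addition relations
\begin{equation}\label{hal}
\begin{aligned}
\partial x_{ijk}&=x_{ij}\,x_{jk}\,x_{ik}^{-1},\\
\partial x_{ijkl}&=\act{x_{ij}}{x_{jkl}}\;x_{ijl}\;x_{ikl}^{-1}\;x_{ijk}^{-1},\\
\partial x_I&=\act{x_{ij}}{x_{d_0I}}+\sum_{r\geq1}(-1)^r x_{d_rI}
\qquad(I=\{i<j<\cdots\},\ |I|\geq5),
\end{aligned}
\end{equation}
where $d_rI$ omits the $r$th element of $I$, counting from $0$. Faces are given
by restricting the family. The \emph{classifying space} is $BC=|\ner C|$.

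We call the entries $x_I$ with $0\in I$ the \emph{coordinates} of $x$.

\begin{lemma}\label{cone}
Choose an object $x_0$, arrows $x_{01},\dots,x_{0q}$ with target $x_0$, and
elements $x_I\in C_{|I|-1}(x_0)$ for all $I\ni0$ with $|I|\geq3$. There is
exactly one $q$-simplex with these coordinates.
\end{lemma}

\begin{proof}
Given arrows $g_i$ with source $x_i$, the invertible substitution
$x_{ij}\mapsto g_ix_{ij}g_j^{-1}$, $x_I\mapsto\act{g_{\min I}}{x_I}$ preserves
\eqref{hal}. Taking $g_0=1$ and $g_i=x_{0i}$, we may assume that every $x_{0i}$
is an identity. For $0\notin J$ write $a_J=x_{\{0\}\cup J}$. The relations for
the subsets containing $0$ now say
$$
x_{ij}=\partial a_{ij},\qquad
x_{ijk}=\partial a_{ijk}\cdot a_{ij}a_{jk}a_{ik}^{-1},\qquad
x_J=\partial a_J+\sum_{r\geq0}(-1)^ra_{d_rJ}\quad(|J|\geq4).
$$
They determine the remaining entries, and we must check the relation for each
$J\not\ni0$. For $|J|=3$, apply $\partial$ to the second formula. For
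$J=\{i,j,k,l\}$, the central factors in the right side of \eqref{hal} multiply
to $\partial(a_{jkl}+a_{ijl}-a_{ikl}-a_{ijk})=\partial x_J$, and by the Peiffer
identity the other factors multiply to
$$
a_{ij}(a_{jk}a_{kl}a_{jl}^{-1})a_{ij}^{-1}\cdot a_{ij}a_{jl}a_{il}^{-1}\cdot
a_{il}a_{kl}^{-1}a_{ik}^{-1}\cdot a_{ik}a_{jk}^{-1}a_{ij}^{-1}=1 .
$$
For $|J|\geq5$, the arrow $\partial a_{ij}$ acts trivially and the double faces
cancel in pairs, leaving $\sum_r(-1)^r\partial a_{d_rJ}=\partial x_J$.
\end{proof}

\section{The two cohomologies of a crossed complex}\label{comparison}

Fix $n\geq1$, a groupoid $\Pi$ and a $\Pi$-module $A$. We work in the category
$\crs_n/\Pi$, and regard $A$ as a module over each of its objects by pulling
back. The case of interest is the canonical map $C\to\Pi=\pi_1C$.

\subsection{Cotriple cohomology}

The cotriple $\G=\G_n$ of \cite{BFG} leaves $C$ unchanged below dimension $n$.
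In dimension $n$ it puts the free groupoid $(n=1)$, the free crossed
$C_1$-module $(n=2)$ or the free $\pi_1C$-module $(n\geq3)$ on symbols $[c]$,
one for each element $c$ of $C_n$. The symbol $[c]$ has the base point and
boundary of $c$, or its source and target if $n=1$. The counit $\eps:\G C\to C$
is the identity below dimension $n$, and $\eps[c]=c$. For a morphism $g$, the
morphism $\G g$ agrees with $g$ below dimension $n$, and $(\G g)[c]=[gc]$.

The cotriple resolution of $C$ is $R^p=\G^{p+1}C$, with $R^{-1}=C$ and with
faces
$$
\eps_i=\G^i\eps\,\G^{p-i}:R^p\to R^{p-1}\qquad(0\leq i\leq p).
$$
Any contravariant functor to abelian groups turns it into a cochain complex
with differential $d=\sum_i(-1)^i\eps_i^*$.

The coefficient object $\widetilde A_n\to\Pi$ is the semidirect product
$\Pi\ltimes A$ if $n=1$. If $n\geq2$, it is $\Pi$ with $A$ inserted in
dimension $n$ and trivial boundary. Let $D(R)=D(R,A)$ be the group of morphisms
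$R\to\widetilde A_n$ over $\Pi$. Its elements are the functions $f:R_n\to A$,
respecting base points, which satisfy $f(rr')=f(r)+\act{r}{f(r')}$ if $n=1$ and
are equivariant homomorphisms if $n\geq2$. By definition,
$$
H^m_{\G_n}(C,\widetilde A_n)=
H^m\big(D(R^0)\xrightarrow{d}D(R^1)\xrightarrow{d}\cdots\big).
$$
Pulling $\widetilde A_n$ back to $C$ and working in $\crs_n/C$ gives the same
complex.

\subsection{Singular cohomology}

Let $S^q(R)$ be the group of all functions $z$ on $\ner_qR$ with
$z(x)\in A(x_0)$, and put
$$
(\delta z)(x)=\act{x_{01}}{z(d_0x)}+\sum_{i\geq1}(-1)^iz(d_ix).
$$
This is the usual unnormalized cochain complex of a simplicial set with local
coefficients. The cohomology of $S^*(C)$ is therefore the singular cohomology
$\Hs^*(C,A)=H^*(BC,A)$.

Evaluation on the top entry is a natural homomorphism
$$
\ev:D(R)\to S^n(R),\qquad(\ev f)(x)=f(x_{01\dots n}).
$$
It satisfies $\delta\ev=0$. Indeed, $R$ has rank $n$, so the top entry of an
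$(n+1)$-simplex is trivial, and it suffices to apply $f$ to the relation
\eqref{hal} for that entry.

\subsection{Obtaining singular cochains from cotriple cochains}

For $x\in\ner_qR$, let $sx\in\ner_q\G R$ be the simplex whose coordinates are
those of $x$, except that each coordinate $c$ of dimension $n$ is replaced by
$[c]$. Lemma \ref{cone} says that $sx$ exists and is unique. Comparing
coordinates, we see that
$$
\eps\circ s=1,\qquad \G g\circ s=s\circ g
$$
for every morphism $g$. The maps $s$ need not be simplicial. They do preserve
the first vertex, so $hz=z\circ s$ defines a natural homomorphism
$h:S^q(\G R)\to S^q(R)$. On the resolution we have $\eps_0=\eps$ and
$\eps_{i+1}=\G\eps_i$, whence
\begin{equation}\label{extra}
h\eps_0^*=1,\qquad h\eps_{i+1}^*=\eps_i^*h .
\end{equation}
Taking alternating sums,
\begin{equation}\label{contr}
hd+dh=1\ \text{ on }S^q(R^p)\text{ for }p\geq0,\qquad
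hd=1\ \text{ on }S^q(C).
\end{equation}

\begin{theorem}\label{main}
Let $n\geq1$ and $C\in\crs_n/\Pi$. The homomorphisms
$$
\theta^m=(-1)^{m(m+1)/2}\,h(\delta h)^m\ev\;:\;D(R^m)\longrightarrow S^{n+m}(C)
$$
satisfy $\theta^{m+1}d=\delta\theta^m$ and $\theta^0\eps^*=\ev$. In particular,
for every $C\in\crs_n$, every $\pi_1C$-module $A$ and every $m\geq0$, they
induce a homomorphism
$$
\theta:H^m_{\G_n}(C,\widetilde A_n)\longrightarrow\Hs^{n+m}(C,A),
$$
natural in $C$ and $A$.
\end{theorem}

\begin{proof}
Put $\sigma=\delta h$. The operators $d$ and $\delta$ commute, since the
$\eps_i$ induce simplicial maps of nerves. So if $z\in S^q(R^p)$, $p\geq0$ and
$\delta z=0$, then \eqref{contr} gives
$$
\sigma dz+d\sigma z=\delta(hd+dh)z=\delta z=0 .
$$
All values of $\ev$ and of $\sigma$ are killed by $\delta$, and $\ev$ commutes
with $d$. Hence, for $f\in D(R^m)$,
$$
h\sigma^{m+1}\ev df=(-1)^{m+1}hd\,\sigma^{m+1}\ev f
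=(-1)^{m+1}\sigma^{m+1}\ev f=(-1)^{m+1}\delta\,h\sigma^m\ev f .
$$
This is $\theta^{m+1}df=\delta\theta^mf$. Also $\theta^0\eps^*=h\eps^*\ev=\ev$.
Finally, each of $h$, $\delta$ and $\ev$ commutes with morphisms of crossed
complexes and with change of coefficients, and so does $\theta$.
\end{proof}

\section{The Postnikov invariants}\label{postnikov}

In this section we use two facts about classifying spaces, due to Brown and
Higgins \cite{BH}. First, the morphism from the fundamental crossed complex of
$BC$ to $C$, which sends the cell of a simplex to its top entry, identifies the
fundamental groupoid and homotopy groups of $BC$ with those of $C$. Second, a
morphism which is bijective on objects and surjective in every dimension
induces a Kan fibration of nerves.

For a crossed complex $X$ and $n\geq1$, let $P_nX\in\crs_n$ agree with $X$
below dimension $n$ and have $X_n/\partial X_{n+1}$ in dimension $n$. Then $X$
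is the limit of the $P_nX$, and $X\to P_nX$ induces isomorphisms on $\pi_k$ for
$k\leq n$. By the facts just quoted, the spaces $BP_nX$ form a Postnikov tower
of $BX$. We fix one stage and write
$$
E=P_{n+1}X,\qquad C=P_nX,\qquad M=E_{n+1},\qquad
A=\pi_{n+1}X=\ker(\partial:M\to E_n).
$$
Thus $C_n=E_n/\partial M$ and $A$ is central in $M$. If $n\geq2$, then $M$ is a
module over $\Pi=\pi_1X$ and $\partial M$ is central in $E_n$.

\subsection{The algebraic invariants}

For $R\in\crs_n/C$, a \emph{lift} is a morphism $u:R\to E$ over $C$. A
\emph{homotopy} $v:u\Rightarrow u'$ between lifts is a function $v:R_n\to M$,
respecting base points, with $u'(r)=\partial v(r)\,u(r)$. It must be an
equivariant homomorphism if $n\geq2$, and satisfy
$v(rr')=v(r)\,\act{u(r)}{v(r')}$ if $n=1$. Under pointwise multiplication,
homotopies are the arrows of a groupoid. For $n=1$ this follows from the
Peiffer identity in the form $v(r)\,\act{u(r)}{a}=\act{u'(r)}{a}\;v(r)$. The
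automorphism group of any lift is $D(R)$.

If $R$ is a value of $\G$, this groupoid is non-empty and connected. A lift is
obtained by choosing preimages in $E_n$ on the generators. Given two lifts,
choose $v$ on the generators so that $u'=\partial v\cdot u$ there, and extend
it by freeness (for $n=1$, extend $(v,u)$ to a functor into $M\rtimes E_1$).
The lifts $u'$ and $\partial v\cdot u$ agree on generators, so they are equal.

Choose, then, a lift $u$ on $R^0$ and a homotopy $v:u\eps_1\Rightarrow u\eps_0$
on $R^1$, and define $f\in D(R^2)$ by
\begin{equation}\label{cocycle}
v\eps_0\cdot v\eps_2=f\cdot v\eps_1 .
\end{equation}

\begin{lemma}
We have $df=0$, and the class $k_{n+1}=[f]\in H^2_{\G_n}(C,\widetilde A_n)$
does not depend on $u$ and $v$.
\end{lemma}

\begin{proof}
Index the pullbacks of $v$ and $f$ to $R^3$ by the edges and triangles of a
tetrahedron, so that $v_{jk}v_{ij}=f_{ijk}v_{ik}$. Bracketing
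$v_{23}v_{12}v_{01}$ in two ways gives $f_{123}+f_{013}=f_{012}+f_{023}$, that
is, $df=0$. For another choice $u',v'$, take $w:u\Rightarrow u'$. Then
$v'=a\cdot w\eps_0\cdot v\cdot(w\eps_1)^{-1}$ for some $a\in D(R^1)$, and
$f'=f+da$ because $A$ is central.
\end{proof}

This is the \emph{algebraic Postnikov invariant} of \cite{BFG}, written as a
cocycle. Lifts and homotopies are the $R$-points of the fibre groupoid of the
2-torsor used there, and \eqref{cocycle} is, up to the convention for its sign,
Duskin's cocycle of that torsor \cite{Du}.

\subsection{The topological invariants}

The fibres of $BE\to BC$ are spaces $K(A(x),n+1)$. The \emph{topological
Postnikov invariant} is the primary obstruction to a section of this fibration
\cite[Chapter VI]{Wh}, an element of $\Hs^{n+2}(C,A)$.

For a function $\phi$ on $k$-simplices with values in $E_k$, let
$\delta\phi(x)$ be the right side of the top relation \eqref{hal} of the
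$(k+1)$-simplex $x$, with the values $\phi(d_ix)$ in place of the
$k$-dimensional entries. For values in a $\Pi$-module this is the previous
$\delta$. A \emph{partial section} is a pair of functions
$$
\alpha:\ner_nC\to E_n,\qquad\lambda:\ner_{n+1}C\to M,
$$
such that $\alpha(x)$ lifts the top entry of $x$ and
$\partial\lambda=\delta\alpha$. When $n=1$, the acting arrow in $\delta\lambda$
is understood to be $\alpha(x_{01})$, and $\delta\lambda$ is the 3-cocycle of
Mac Lane and Whitehead \cite{MW}.

\begin{lemma}\label{obstruction}
If $(\alpha,\lambda)$ is a partial section, then $\delta\lambda$ represents the
topological Postnikov invariant.
\end{lemma}

\begin{proof}
Let $Y$ be the realization of $\ner C$ formed with faces only. Its cellular
cochain complex is $S^*(C)$, and $Y\to BC$ is a homotopy equivalence (see for
example \cite{BS}). In a simplex of $\ner C$ of dimension at most $n+1$,
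replace the entries of dimensions $n$ and $n+1$ by the values of $\alpha$ and
$\lambda$ on the corresponding faces. This gives a simplex of $\ner E$,
compatibly with faces, and hence lifts $Y\to BC$ to $BE$ over the
$(n+1)$-skeleton. The obstruction cocycle assigns to an $(n+2)$-cell $x$ the
class of its lifted boundary in $\pi_{n+1}$ of the fibre, which is
$\pi_{n+1}(BE,x_0)=A(x_0)$. Since the right side of \eqref{hal} is the boundary
of a simplex in its fundamental crossed complex, that class is
$\delta\lambda(x)$.
\end{proof}

\subsection{The image of the algebraic invariants}

The operators $\ev$, $h$ and $\eps_i^*$ are precompositions. They therefore
apply to functions with any values, they respect pointwise products, and they
still satisfy \eqref{extra}.

\begin{theorem}
For every crossed complex $X$ and every $n\geq1$, the class
$$
\theta(k_{n+1})\in\Hs^{n+2}(P_nX,\pi_{n+1}X)
$$
is the topological Postnikov invariant.
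\end{theorem}

\begin{proof}
Put $\alpha=h\ev u$ and $\beta=h\ev v$. Then $\alpha$ lifts top entries, and
applying $h\ev$ to $u\eps_0=\partial v\cdot u\eps_1$ gives
\begin{equation}\label{beta}
\ev u=\partial\beta\cdot\eps^*\alpha .
\end{equation}
By Lemma \ref{obstruction} it is enough to find $\lambda$ with
$\partial\lambda=\delta\alpha$ and $\delta\lambda=\theta^2f$.

Suppose $n\geq2$. Then $v\in D(R^1,M)$ and $f=dv$. Using coefficients in $M$,
put $\lambda=\theta^1v=-h\delta\beta$. By Theorem \ref{main},
$\delta\lambda=\theta^2f$. Since $\delta\ev u=1$ and $\partial M$ is central,
\eqref{beta} gives $1=\partial\delta\beta\cdot\eps^*\delta\alpha$. Applying $h$
we obtain $\partial\lambda=\delta\alpha$.

Suppose $n=1$, so that simplices are strings of composable arrows and $\ev$ can
be omitted. As $M$ may be non-abelian, we need a substitute for $-\delta$. For
an arrow $r$ of any $R^p$, let $\bar r\in E_1$ be the value of $\alpha$ on the
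image of $r$ in $C$. For an $M$-valued function $\phi$ on arrows, define
$\Gamma\phi$ by
$$
\phi(rr')=\phi(r)\;\act{\bar r}{\phi(r')}\;\Gamma\phi(r,r').
$$
Put $\gamma=\Gamma\beta$ and $\lambda=h\gamma$. Equation \eqref{beta} reads
$u(r)=\partial\beta(r)\,\bar r$. As $u$ is a functor, it follows that
$\partial\gamma(r,r')=\bar r\,\bar r'\,(\overline{rr'})^{-1}$. Thus
$\partial\gamma=\eps^*\delta\alpha$, and so $\partial\lambda=\delta\alpha$.
Expand $\beta(rr'r'')$ in two ways, use the Peiffer identity for
$\gamma(r,r')$, and cancel the common left factor
$\beta(r)\,\act{\bar r}{\beta(r')}\,\act{\bar r\bar r'}{\beta(r'')}$. The
result is
$$
\act{\bar r}{\gamma(r',r'')}\;\gamma(r,r'r'')=\gamma(r,r')\,\gamma(rr',r''),
$$
that is, $\delta\gamma=1$.

Now let $b=hf$, which has central values. Applying $h$ to \eqref{cocycle} gives
\begin{equation}\label{b}
v\cdot\eps_1^*\beta=b\cdot\eps_0^*\beta .
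\end{equation}
By \eqref{beta} and the Peiffer identity,
$\act{u\eps_1r}{v(r')}\;\beta(\eps_1r)=\beta(\eps_1r)\;\act{\bar r}{v(r')}$.
Together with the rule for $v(rr')$, this shows that
$\Gamma(v\cdot\eps_1^*\beta)=\eps_1^*\gamma$. Hence applying $\Gamma$ to
\eqref{b}, then $h$, and then $h\delta$, yields in turn
$$
\eps_1^*\gamma=(\delta b)^{-1}\cdot\eps_0^*\gamma,\qquad
\eps^*\lambda=(h\delta b)^{-1}\cdot\gamma,\qquad
\delta\lambda=(h\delta h\delta b)^{-1}.
$$
In additive notation the last term is $-h\delta h\delta hf=\theta^2f$.
\end{proof}

Consequently the Postnikov invariants of any space with the homotopy type of a
crossed complex are obtained by applying the formula of Theorem \ref{main} to
the cocycles \eqref{cocycle}.

\appendix
\section{Uniqueness of the comparison map}

The following is not needed above. It shows that in every degree the map on
cohomology is forced by evaluation, and does not depend on our choice of
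coordinates. The argument is that of the acyclic models theorem \cite{BB}.
Write $K^m(C)=D(\G^{m+1}C)$ for $m\geq-1$.

\begin{proposition}
Let $\varphi^m:K^m(C)\to S^{n+m}(C)$, $m\geq0$, be a cochain map, natural in
$C\in\crs_n/\Pi$, with $\varphi^0\eps^*=\ev$. Then $\varphi$ is naturally
cochain homotopic to $\theta$.
\end{proposition}

\begin{proof}
Let $\Delta:\G C\to\G^2C$ be the comultiplication. By the cotriple identities,
the maps $t=(-1)^m(\G^m\Delta)^*:K^m(\G C)\to K^{m-1}(\G C)$ satisfy $td+dt=1$
for $m\geq0$. Put $\psi=\varphi-\theta$. Starting with $L^0=0$, we construct
natural maps $L^m:K^m\to S^{n+m-1}$ such that $\psi^m=\delta L^m+L^{m+1}d$.

Assume that $\chi=\psi^m-\delta L^m$ satisfies $\chi d=0$, as it does for $m=0$
by hypothesis. Define $L^{m+1}_C=h\,\chi_{\G C}\,t\,K^{m+1}(\eps)$. Then
$$
L^{m+1}_Cd=h\,\chi_{\G C}\,(1-dt)\,K^m(\eps)=h\,\chi_{\G C}\,K^m(\eps)
=h\eps^*\chi_C=\chi_C .
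$$
Moreover $(\psi^{m+1}-\delta L^{m+1})d=\delta\psi^m-\delta\chi=0$, so the
induction continues.
\end{proof}

\end{document}
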